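# Rank one transformations with lacunary spacers: singular spectrum from three moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Abdalaoui proved that a rank one transformation has singular spectrum if its spacers grow geometrically at each stage and their sum is less than half the height of the tower. His proof rests on a central limit theorem for trigonometric sums. We give a short, self-contained proof that replaces the limit theorem by a count of pairs and triples and one application of the Cauchy–Schwarz inequality. A separate final section shows that the height restriction can be dropped and that any growth ratio greater than 1 suffices.

## 1. Introduction

### Setting

A rank one transformation $T$ is built by cutting and stacking from integers $p_k\ge2$ and $a^{(k)}_1,\dots,a^{(k)}_{p_k}\ge0$, for $k\ge0$. The $k$-th tower has base $B_k$ and disjoint levels $T^iB_k$, $0\le i<h_k$. It is cut into $p_k$ equal columns, $a_j^{(k)}$ spacers are placed over the $j$-th column, and the columns are stacked. Put

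$$s_k(j)=a_1^{(k)}+\dots+a_j^{(k)},\qquad s_k(0)=0,\qquad n_k(j)=jh_k+s_k(j).$$

Then $h_0=1$, $h_{k+1}=p_kh_k+s_k(p_k)\to\infty$, and

$$B_k=\bigsqcup_{0\le j<p_k}T^{n_k(j)}B_{k+1}.\tag{1}$$

The underlying space $X$ may have finite or infinite measure. The indicators of the levels span a dense subspace of $L^2(X)$.

Let $Uf=f\circ T^{-1}$. We say that $T$ has *singular spectrum* if every spectral measure of $U$ is singular with respect to normalized Lebesgue measure $\lambda$ on the unit circle. All integrals below are taken with respect to $\lambda$.

**Theorem 1** (El Abdalaoui [1, Theorem 2.1]). *Suppose that for every $k$,*

1. *$a^{(k)}_{j+1}\ge2s_k(j)$ for $0\le j<p_k$;*
2. *$s_k(p_k)<h_k/2$.*

*Then $T$ has singular spectrum.*

### Previous work

The spectral type of $T$ is governed by the polynomials

$$P_k(z)=p_k^{-1/2}\sum_{0\le j<p_k}z^{n_k(j)};$$

see [6, 7, 9]. Bourgain [6] reduced singularity to making the $L^1$ norm of a product of the $P_k$ small, and applied this to Ornstein's random construction. Klemes [8] treated staircase constructions. Klemes and Reinhold [9] proved singularity whenever $\sum p_k^{-2}=\infty$.

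The simplest earlier proof of Theorem 1 that I know is the original one. It quotes the Riesz product formula for the spectral type and the Klemes–Reinhold theorem, and then takes three steps:

- It shows that a weak limit $\alpha$ of the measures $\big||P_k|-1\big|\,d\lambda$ is singular to the spectral type.
- It proves a central limit theorem for $\operatorname{Re}P_k$ on every set of positive measure. This uses McLeish's method and an analysis of signed sums of arbitrarily many frequencies.
- It deduces from the Gaussian tail that $\alpha\ge c\lambda$ for some $c>0$.

Central limit theorems are also the tool in the later work on flows [2] and in the short proof of Bourgain's theorem in [3]. Aistleitner and Hofer [5] treated a further class of rank one transformations. El Abdalaoui and Nadkarni [4] used additive counts related to ours to obstruct convergence $|P_k|\to1$ almost everywhere on the whole circle.

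### What is new

The contribution is the proof in Section 3, which dispenses with all three steps above. We fix a polynomial weight and discard a part of $P_k$ that is negligible in $L^1$. For the remaining part, the weighted second, fourth and sixth moments simply count rearrangements, and so do not depend on the weight. These three moments force the weighted $L^1$ norm below $127/128$. Only sums of at most three frequencies occur.

Sections 2 and 3 form the complete proof. They use the spectral theorem, Weierstrass approximation and Hölder's inequality, and quote no spectral result about rank one maps. They also cover arbitrarily long initial runs of zero spacers. The hypotheses allow such runs, but the central limit theorem can fail for them: with no spacers and $p_k\to\infty$, one has $P_k\to0$ in $L^1$.

Several ingredients are known, and are reproved here for completeness. The lemma in Section 2 is a form of Bourgain's criterion. Inequality (3) is a variant of the estimate used in [6, 8], and Case 1 is a special case of [9]. Computing even moments of lacunary sums by counting is classical [10, Chapter V].

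## 2. The criterion

**Lemma.** *Let $0<\theta<1$. Suppose that*

$$\liminf_{k\to\infty}\int\varphi\,|P_k|\le\theta$$

*for every trigonometric polynomial $\varphi\ge0$ with $\int\varphi=1$. Then $T$ has singular spectrum.*

*Proof.* Let $e_k=1_{B_k}/\|1_{B_k}\|_2$. By (1), $e_k=P_k(U)e_{k+1}$. Fix $m$, and let $w$ be the density of the absolutely continuous part of the spectral measure of $e_m$. Since the levels span $L^2(X)$ and $m$ is arbitrary, it suffices to prove $w=0$.

Approximating from above by trigonometric polynomials gives $\liminf_k\int Q|P_k|\le\theta\int Q$ for every continuous $Q\ge0$. Start from $Q=1$ and append one factor at a time, each time multiplying the integral by at most $(1+\theta)/2$. This produces finite sets $S$ of indices $k\ge m$ for which $Q=\prod_{k\in S}|P_k|$ has arbitrarily small integral.

Given such an $S$, take $M>\max S$ and put

$$f=\prod_{m\le k<M,\ k\notin S}P_k(U)\,e_M,\qquad\text{so that}\qquad e_m=\prod_{k\in S}P_k(U)\,f .$$

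Iterating (1) and using $n_k(0)=0$, we see that the translates of $e_M$ in the expansion of $f$ have disjoint supports. Hence $\|f\|_2=1$. Therefore $w=Q^2v$, where $v$ is the corresponding density for $f$ and $\int v\le1$. By Hölder's inequality,

$$\int w^{1/3}=\int Q^{2/3}v^{1/3}\le\Big(\int Q\Big)^{2/3}.$$

The right side is arbitrarily small, so $w=0$. ∎

## 3. Proof of Theorem 1

Fix a trigonometric polynomial $\varphi\ge0$ of degree at most $N$ with $\int\varphi=1$. Write

$$\mathbb EF=\int\varphi F,\qquad\|F\|=(\mathbb E|F|^2)^{1/2}.$$

Then

$$\mathbb E1=1,\qquad\mathbb Ez^n=0\quad\text{for }|n|>N.\tag{2}$$

If $\|F\|=1$, then $\mathbb E(|F|-1)^2=2-2\,\mathbb E|F|$. Factoring $|F|^2-1=(|F|-1)(|F|+1)$ and applying Cauchy–Schwarz gives, for every bounded $G$,

$$\big|\mathbb E\big[(|F|^2-1)G\big]\big|\le\sqrt{2-2\,\mathbb E|F|}\;\big(\|FG\|+\|G\|\big).\tag{3}$$

We consider only $k$ with $h_k>N$, and write $P,p,h,s_j,n_j$ for $P_k,p_k,h_k,s_k(j),n_k(j)$. The hypotheses say that

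$$n_j=jh+s_j,\qquad s_0=0,\qquad s_{j+1}\ge3s_j,\qquad s_p<h/2.\tag{4}$$

In particular $n_{j+1}-n_j\ge h>N$, so $\|P\|=1$. By the Lemma, we need a bound $\liminf_k\mathbb E|P_k|\le\theta<1$ with $\theta$ independent of $\varphi$.

### Case 1: $p_k$ takes some value $p$ infinitely often

Take $k$ with $p_k=p$. The top frequency $n_{p-1}$ of $|P|^2-1$ has coefficient $1/p$ and exceeds every other frequency by at least $h$. So for $F=P$ and $G=z^{-n_{p-1}}$, the left side of (3) equals $1/p$, while $\|FG\|+\|G\|=2$. Hence

$$\mathbb E|P|\le1-\frac1{8p^2}.$$

### Case 2: $p_k\to\infty$

Put

$$J=\{0\le j<p:\ s_j>N\},\qquad q=|J|,\qquad L=\sum_{j\in J}z^{n_j}.$$

**Claim.** *Let $r\le3$. If two $r$-tuples from $J$ are not rearrangements of each other, then their sums $\sum n_j$ differ by more than $N$.*

*Proof.* Cancel common indices, with multiplicity. If one index remains on each side, the sums differ by at least $h>N$.

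Otherwise, let $t$ be the largest remaining index, and suppose it lies in the first tuple. Compare the sums $\sum s_j$ over the remaining indices. The second sum is at most $3s_{t-1}\le s_t$. The first contains $s_t$ and another term exceeding $N$. So their difference $\Delta$ satisfies

$$N<\Delta\le3s_{p-1}\le s_p<h/2.$$

The difference of the sums $\sum n_j$ is congruent to $\Delta$ modulo $h$, so its absolute value is at least $\Delta>N$. ∎

By the Claim and (2), for $r\le3$ the moment $\mathbb E|L|^{2r}$ is the number of ordered pairs of $r$-tuples from $J$ that are rearrangements of each other. Thus

$$\mathbb E|L|^2=q,\qquad\mathbb E|L|^4=2q^2-q,\qquad\mathbb E|L|^6\le6q^3.$$

If $q\ge2$, apply (3) with $F=L/\sqrt q$ and $G=|F|^2$:

$$\frac12\le1-\frac1q\le\sqrt{2-2\,\mathbb E|F|}\,\big(\sqrt6+\sqrt2\big)\le4\sqrt{2-2\,\mathbb E|F|}.$$

So $\mathbb E|F|\le\frac{127}{128}$, and hence $\mathbb E|L|\le\frac{127}{128}\sqrt p$. The last bound is trivial if $q\le1$.

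It remains to restore the indices outside $J$. At most $N$ of them have $s_j>0$, because the positive $s_j$ are distinct integers. Those with $s_j=0$ form an initial segment $0\le j<d$ and contribute a geometric sum, for which

$$\int\Big|\sum_{0\le j<d}z^{jh}\Big|\le\int_{-1/2}^{1/2}\min\Big(d,\frac1{2|x|}\Big)\,dx=1+\log d.\tag{5}$$

Therefore

$$\mathbb E|P|\le\frac{127}{128}+\frac{N+(1+\log p)\max\varphi}{\sqrt p}\longrightarrow\frac{127}{128}.$$

In both cases the Lemma applies, and Theorem 1 is proved. ∎

**Remark.** The same proof gives the variant [1, Theorem 3.6], in which hypothesis 2 is replaced by $s_p-pa<(h+a)/2$, where $a=\min_j a_j$. Hypothesis 1 forces $a=a_1$. Replace $h$ by $h+a$ and $s_j$ by $s_j-ja$. This leaves $n_j$ unchanged. The new numbers satisfy (4), because the new $s_1$ is $0$ and $j+1\le3j$ for $j\ge1$.

## 4. A complement: any ratio, and no height restriction

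This section is not needed for Theorem 1. I did not have access to the text of [5], so I make no priority claim for the following statement.

**Theorem 2.** *Let $\rho>1$. Suppose that for infinitely many $k$ we have $s_k(j+1)\ge\rho\,s_k(j)$ for all $0\le j<p_k$. Then $T$ has singular spectrum.*

*Proof.* Consider only these $k$, and keep the notation of Section 3. Case 1 used no hypothesis on the spacers, so we may assume $p\to\infty$. Choose an integer $K\ge1$ such that

$$c:=1-\rho^{-1}(1+2\rho^{-K})>0.$$

Now let $J$ be the set of $0\le j<p$ such that

$$N/c<s_j<h/6\qquad\text{or}\qquad s_j>4ph/c,$$

and define $q$ and $L$ as before. A positive $s_j$ with $j\notin J$ lies in $[1,N/c]\cup[h/6,4ph/c]$, so there are $O_{\rho,N}(\log p)$ such indices. Together with (5), this gives

$$\mathbb E|P|\le p^{-1/2}\,\mathbb E|L|+o(1).\tag{6}$$

Call a tuple *spread* if its entries differ pairwise by at least $K$. We check that the Claim holds for two spread tuples. Cancel common indices and define $t$ and $\Delta$ as before. The second sum $\sum s_j$ is at most $\rho^{-1}(1+2\rho^{-K})s_t$, so

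$$cs_t\le\Delta\le3s_t.$$

The sums $\sum n_j$ differ by $\ell h+\Delta$ for an integer $\ell$ with $|\ell|<3p$. Since $t\in J$, either $N<\Delta<h/2$ or $\Delta>4ph$. In both cases $|\ell h+\Delta|>N$.

For $r=2,3$, write $L^r=M_r+R_r$, where $M_r$ collects the terms indexed by spread tuples. By (2), $\|M_r\|^2$ is $r!$ times the number of spread $r$-tuples. Hence

$$2q^2-4Kq\le\|M_2\|^2\le2q^2,\qquad\|M_3\|^2\le6q^3.$$

Group the pairs $(i,j)$ in $R_2$ by the value of $i-j$, which gives at most $2K$ groups. Group the triples in $R_3$ by the first pair of positions whose entries differ by less than $K$, together with those two entries. This gives at most $6Kq$ groups. Each group of either kind has at most $q$ terms, with frequencies at least $h$ apart, so its sum has norm at most $\sqrt q$. Thus

$$\|R_2\|\le2K\sqrt q,\qquad\|R_3\|\le6Kq^{3/2}.$$

Consequently there is $q_0=q_0(K)$ such that, for $q\ge q_0$, the function $F=L/\sqrt q$ satisfies

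$$\|F\|=1,\qquad\tfrac32\le\|F^2\|^2\le4,\qquad\|F^3\|\le9K.$$

Inequality (3) with $G=|F|^2$ gives $\frac12\le11K\sqrt{2-2\,\mathbb E|F|}$. Hence $\mathbb E|L|\le\theta\sqrt p$, where $\theta=1-1/(1000K^2)$. If $q<q_0$, then $\mathbb E|L|\le q_0$, and the same bound holds for large $p$. By (6) and the Lemma, $T$ has singular spectrum. ∎
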